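\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\PP}{\mathbb{P}^1}

\title{Commutation Relations for the Elliptic Garnier System\\ and Reductions of Q4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the elliptic Garnier system of Ormerod and Rains, in every dimension $2m$ and with generic parameters, is a reduction of Adler's lattice equation Q4. Its Lax matrix factors into Lax matrices of Q4 and two boundary matrices. The commutation relations between the factors give a birational action of an affine Weyl group of type $D$, in which each generator is either one application of Q4 or a change of parameters. The time evolution is birationally conjugate to the shift in a Dirichlet problem for Q4 on a zigzag strip with $2m$ unknowns in each row. The narrowest strip gives Sakai's elliptic Painlev\'e equation with all eight parameters. The same mechanism produces the symmetric $h$- and $q$-difference Garnier systems from the lattice potential and Schwarzian Korteweg--de Vries equations, which answers a question of Ormerod and Rains.
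\end{abstract}

\tableofcontents

\section{Introduction}

The Garnier system describes how a second-order Fuchsian equation must vary with its poles if its monodromy is to stay fixed. With four poles it is the sixth Painlev\'e equation. Its discrete analogues come from deformations of linear difference equations, beginning with Sakai's $q$-Garnier system \cite{SakaiG}. Ormerod and Rains treated four families of additive and multiplicative type in \cite{OR1}, and an elliptic family in \cite{OR2}. The smallest member of the elliptic family is the elliptic Painlev\'e equation, which heads Sakai's classification \cite{Sakai}.

Two of the families in \cite{OR1}, and the elliptic family, are \emph{symmetric}. In additive notation, their linear problems have the form
\begin{gather}\label{linear}
Y(\eta_1-z)=A(z)Y(z),\qquad Y(\eta_2-z)=Y(z),\qquad A(z)=B(\eta_1-z)^{-1}B(z),
\end{gather}
so that $Y(z+h)=A(z)Y(z)$ with $h=\eta_2-\eta_1$. The method of \cite{OR1} is to write the Lax matrix as a product of elementary factors and to obtain the deformations from commutation relations between them. This exhibits the two non-symmetric families as reductions of the lattice potential and Schwarzian Korteweg--de Vries (KdV) equations. Finding reductions for the symmetric families was left open in \cite[Sections~6 and~7]{OR1}, with the suggestion that higher lattice equations might be needed. In \cite{OR2} the elliptic matrix $B(z)$ is described by its kernels, and its entries are sums over subsets of the singular points.

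We carry the factorization and the reduction through at the elliptic level. The lattice equation that appears is Q4 \cite{Adler}, the most general equation in the classification of Adler, Bobenko and Suris \cite{ABS}. We prove that, up to a scalar function and constant gauge transformations, the generic elliptic Garnier matrix is
\begin{gather}\label{introprod}
B(z)=G_-(z)^{-1}L_4(z)L_5(z)\cdots L_{N-3}(z)\,G_+(z).
\end{gather}
The $L_k$ are the Lax matrices of Q4 along a path with vertex values $w_3,\dots,w_{N-3}$. Each of the boundary matrices $G_\pm$ absorbs three singular points and contains no dynamical variable. The main point is that exchanging a singular point of $G_\pm$ with that of the adjacent factor is again the equation Q4, with one vertex held at a prescribed value. The reflections of the singular points then require no further equation. As a result, the elliptic Garnier system is equivalent to a Dirichlet problem for Q4 (Theorem~\ref{thm:strip}). The same idea settles the problem for the two symmetric families of \cite{OR1} (Theorem~\ref{thm:rational}).

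The closest earlier results concern second-order equations with special parameters. Ramani, Carstea and Grammaticos \cite{RCG} found an elliptic difference equation by deautonomizing a periodic reduction of Q4. Atkinson, Howes, Joshi and Nakazono \cite{AHJN} showed that it is a reduction in the usual sense, with symmetry of type $F_4^{(1)}$, and found a second example. Joshi and Nakazono \cite{JN} extended it from two to eight parameters, using a translation of the $E_8^{(1)}$ lattice rather than a reduction. We know of no earlier reduction of Q4 to the generic elliptic Painlev\'e equation, or to the elliptic Garnier system for $m>1$. Other elliptic systems of Garnier type were constructed from lattice Lax pairs by Nijhoff and Delice \cite{ND} and from interpolation by Yamada \cite{Yamada}. Atkinson and Yamada \cite{AY} related Yang--Baxter maps to the elliptic Cremona system in a way that is not a reduction.

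Our reductions use boundaries in place of periodicity. This idea appears in the singular-boundary reductions of Atkinson and Joshi \cite{AJ}, who solve Q4 on a regular strip in closed form, and in the open boundary reductions of Caudrelier, van der Kamp and Zhang \cite{CVZ}, which use the boundary equations of \cite{CCZ,SZ}. Writing elliptic Lax matrices in terms of intertwining vectors goes back to Baxter \cite{Baxter} and to Krichever and Zabrodin \cite{KZ}, and refactorization of matrix theta functions was studied by Odesskii \cite{Odesskii}. Factored elliptic Lax matrices with boundary terms have recently been used for autonomous Hamiltonian systems of van Diejen and Toda type \cite{MZ,Zotov}.

In Section~\ref{sec:linear} we recall the elliptic Garnier system and the properties of Q4 that we need. Section~\ref{sec:factored} introduces the factors and proves their commutation relations. Section~\ref{sec:reparam} compares the variables $w_k$ with the kernels used in \cite{OR2} and identifies the group of deformations. Section~\ref{sec:special} gives the explicit correspondence with the elliptic Painlev\'e equation, and Section~\ref{sec:reductions} contains the reductions.

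\section{Linear systems of elliptic difference equations}\label{sec:linear}

\subsection{Theta functions}

Fix a lattice $\Lambda\subset\mathbb{C}$, and write $[z]=\sigma(z)$ and $\wp(z)$ for its Weierstrass functions. Let $\Theta_n(c)$ be the $n$-dimensional space of entire functions with the same quasi-periodicity as $[z]^{n-1}[z-c]$. It contains every product $[z-c_1]\cdots[z-c_n]$ with $\sum c_i=c$. The elements of $\Theta_2(\eta)$ are multiples of functions $[z-t][z-\eta+t]$, so they are invariant under $z\to\eta-z$.

We identify $w\in\PP$ with the line spanned by $(1,w)^T$, and write $\langle u,v\rangle$ for the determinant of two column vectors. The vector $\varphi(t)=[t]^2(1,\wp(t))^T$ is entire and even, and the addition formula for $\sigma$ reads
\begin{gather}\label{addition}
\langle\varphi(s),\varphi(t)\rangle=[s+t][s-t].
\end{gather}
The adjugate of a $2\times2$ matrix $X$ is denoted $X^*$. We write $X\doteq X'$ if $X$ and $X'$ differ by a nonzero scalar factor independent of $z$. If two meromorphic matrices define the same M\"obius transformation for generic $z$ and $\det X\doteq\det X'$, then $X\doteq X'$, because the square of their ratio is constant.

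\subsection{The elliptic Garnier system}

Let $m\ge1$, and take $2m+6$ points $a_i\in\mathbb{C}$ that are distinct modulo $\Lambda$. We call a $2\times2$ matrix $B(z)$ \emph{admissible} if
\begin{gather*}
B_{jk}\in\Theta_{m+3}\Big(\tfrac12\sum_i a_i\Big),\qquad \det B(z)\doteq\prod_i[z-a_i].
\end{gather*}
Two admissible matrices are \emph{equivalent} if they differ by constant invertible matrices on the left and right. These are the matrices of \cite{OR2}, written in the logarithm of the variable used there and multiplied by a Gaussian. Each $B(a_i)$ has rank one, and we put $K_i=\ker B(a_i)$.

\begin{lem}[\cite{OR2}]\label{lem:unique}
Let $B$ and $B'$ be admissible, and suppose that each has three distinct images at $a_1$, $a_2$, $a_3$. If they have the same kernels at the other $2m+3$ points, then $B'=CB$ for a constant matrix $C$.
\end{lem}

\begin{proof}
After multiplying $B'$ on the left by a constant matrix, we may assume that the three images agree. Let $v_1,v_2,v_3$ span them. The matrix $C=B'B^{-1}$ is elliptic with at most simple poles, and its residue at $a_i$ is a multiple of $B'(a_i)B(a_i)^*$. This vanishes where the kernels agree, and for $i=1,2,3$ it is a multiple of $v_i\langle v_i,\cdot\,\rangle$. These three matrices are linearly independent and the residues sum to zero. Hence $C$ has no poles and is constant.
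\end{proof}

Generic kernels do occur \cite{OR2}; this also follows from Theorem~\ref{thm:coords} below. The phase space $\mathcal{M}(a)$ consists of the equivalence classes of these matrices. We treat it birationally, as the $2m$-dimensional variety $(\PP)^{2m+3}/\mathrm{PGL}_2$ of kernels.

\begin{defn}[\cite{OR2}]\label{def:garnier}
For $i\ne j$, put
\begin{gather*}
E_{i,j}B=\frac{R_l(z)B(z)}{[z-a_i][z-a_j]},\qquad F_{i,j}B=\frac{B(z)R_r(z)}{[z-a_i][z-a_j]},
\end{gather*}
where $R_l$ and $R_r$ are nonsingular matrices with entries in $\Theta_2(\eta_1)$ and $\Theta_2(\eta_2)$ respectively, chosen so that the results are entire. The map $E_{i,j}$ replaces $a_i,a_j$ by $\eta_1-a_i,\eta_1-a_j$, and $F_{i,j}$ replaces them by $\eta_2-a_i,\eta_2-a_j$. The \emph{elliptic Garnier system} consists of these maps. Its time evolutions are the translations $T_{i,j}=F_{i,j}\circ E_{i,j}$, which add $h$ to $a_i$ and $a_j$.
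\end{defn}

To see that this is well defined, take the images of $B(a_i)$ and $B(a_j)$ as coordinate axes. The two columns of $R_l$ must then vanish at $a_i$ and $a_j$ respectively, so
\[
R_l=C\diag\big([z-a_i][z-\eta_1+a_i],\ [z-a_j][z-\eta_1+a_j]\big)
\]
with $C$ constant. The same argument, with kernels and rows, applies to $R_r$. Up to scalar functions, $E_{i,j}$ fixes the matrix $A(z)$ of \eqref{linear}, while $F_{i,j}$ replaces it by $R_r(z+h)^{-1}A(z)R_r(z)$. The maps are therefore discrete isomonodromic deformations in the sense of \cite{OR1,OR2}.

\subsection{The equation Q4}

Define
\begin{gather*}
\psi(x,w;a)=\frac{\langle\varphi(x+a/2),w\rangle}{\langle\varphi(x-a/2),w\rangle},\qquad
\Pi(x;\nu_1,\dots,\nu_r)=\prod_{i=1}^r\frac{[x+\nu_i]}{[x-\nu_i]}.
\end{gather*}
If $[2x][a]\neq0$, then $w\mapsto\psi(x,w;a)$ is an invertible M\"obius transformation. We have
\begin{gather}\label{psiprod}
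\psi(x,w;-a)=\psi(x,w;a)^{-1},\qquad \psi(x,\wp(y);a)=\Pi\big(x;\tfrac a2+y,\tfrac a2-y\big).
\end{gather}
Consider a square with vertex values $w,w_1,w_2,w_{12}$. The edges $ww_1$ and $w_2w_{12}$ carry the label $a$, and the other two carry $b$. The equation Q4, with lattice parameters $a/2$ and $b/2$, has the three-leg form
\begin{gather}\label{Q4}
\psi(x,w_1;a)=\psi(x,w_2;b)\,\psi(x,w_{12};a-b),\qquad w=\wp(x).
\end{gather}
We use the following standard facts.

\begin{thm}[\cite{Adler,ABS,AS}]\label{thm:Q4}
Let $a,b,a-b\notin\Lambda$. After clearing denominators and removing a factor that depends only on $x,a,b$, equation \eqref{Q4} becomes a polynomial equation
\[
Q(w,w_1,w_2,w_{12};a,b)=0
\]
of degree one in each vertex value. It is invariant under the symmetries of the labelled square, so \eqref{Q4} may be centred at any of the four vertices. It is also consistent around a cube whose parallel edges carry equal labels.
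\end{thm}

\section{The elliptic Garnier system in factored form}\label{sec:factored}

From now on $N\ge7$, and $a_1,\dots,a_N,\eta_1,\eta_2$ are \emph{generic}, meaning that no nontrivial integer combination of them lies in $\Lambda$. We treat two cases together.
\begin{itemize}
\item If $N=2m+5$, the singular points are $a_1,\dots,a_N$ and $a_0=0$.
\item If $N=2m+6$, the singular points are $a_1,\dots,a_N$.
\end{itemize}
The odd case loses no generality, since a translation of $z$ moves any chosen singular point to the origin. It gives exactly the phase space $\mathcal{M}(a)$, with the deformations that fix this point. The even case has one auxiliary variable and gives all the deformations at once.

\subsection{The bulk factors}

Let $\Psi(z;x)$ be the matrix with rows $\langle\varphi(z/2+x),\cdot\,\rangle$ and $\langle\varphi(z/2-x),\cdot\,\rangle$. It sends the line $w$ to the line spanned by $(\psi(x,w;z),1)^T$, and
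\begin{gather}\label{Psi}
\det\Psi(z;x)=[2x][z],\qquad \Psi(z;x)^*=\big(\varphi(z/2-x),\ -\varphi(z/2+x)\big).
\end{gather}
For generic $w=\wp(x)$ and $w'$, put
\begin{gather}\label{L}
L(z;w',w;a)=\Psi(z-a;x)^*\diag\big(1,\psi(x,w';a)\big)\,\Psi(z;x).
\end{gather}
This sends the line $v$ to the line $v'$ given by $\psi(x,v';z-a)=\psi(x,v;z)/\psi(x,w';a)$, that is, by
\begin{gather}\label{LQ}
Q(w,w',v,v';a,z)=0.
\end{gather}
Thus $L$ is a form of the Lax matrix of Q4 \cite{Nijhoff}. As a M\"obius transformation it depends rationally on $w$ and $w'$.

\begin{lem}\label{lem:L}
We have $\det L(z;w',w;a)\doteq[z][z-a]$. The kernel of this matrix is $w$ at $z=0$ and $w'$ at $z=a$. Moreover,
\begin{gather}\label{Ladj}
L(z;w,w';a)\doteq L(z;w',w;a)^*=\Psi(z;x)^*\diag\big(\psi(x,w';a),1\big)\,\Psi(z-a;x).
\end{gather}
A generic solution of $Q(w,w_1,w_2,w_{12};a,b)=0$ satisfies the commutation relation
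\begin{gather}\label{LL}
L(z;w,w_1;a)\,L(z;w_1,w_{12};b)\doteq L(z;w,w_2;b)\,L(z;w_2,w_{12};a).
\end{gather}
\end{lem}

\begin{proof}
The determinant follows from \eqref{Psi}. The matrix $\Psi(0;x)$ annihilates $\varphi(x)$. At $z=a$, the last two factors of \eqref{L} send $w'$ to the line spanned by $(1,1)^T$, which $\Psi(0;x)^*$ annihilates. This gives the kernels.

By \eqref{LQ} and the symmetry of $Q$, the matrices $L(z;w,w';a)$ and $L(z;w',w;a)$ define inverse M\"obius transformations. By consistency around the cube with labels $a,b,z$, the two sides of \eqref{LL} define the same one. In both \eqref{Ladj} and \eqref{LL} the determinants of the two sides agree up to a constant, so both relations follow.
\end{proof}

\subsection{The boundary factors}

Given $b_1,b_2,b_3$, distinct modulo $\Lambda$, put
\begin{gather*}
\gamma_j(z)=[z-b_j]\,\varphi\Big(\frac z2+b_j-\frac{b_1+b_2+b_3}{2}\Big),\qquad j=1,2,3,
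\end{gather*}
and let $G(z;b_1,b_2,b_3)$ be the matrix with columns $\gamma_1$ and $\gamma_2$.

\begin{lem}\label{lem:G}
We have $\det G\doteq[z-b_1][z-b_2][z-b_3]$, and the kernels of $G$ at $b_1,b_2,b_3$ are distinct. Permuting $b_1,b_2,b_3$ multiplies $G$ on the right by a constant invertible matrix. Finally, with $r_j=[z-b_j][z-\eta+b_j]$,
\begin{gather}\label{Grefl}
G(z;\eta-b_2,\eta-b_1,b_3)=\frac{G(z;b_1,b_2,b_3)\diag(r_2,r_1)}{[z-b_1][z-b_2]}.
\end{gather}
\end{lem}

\begin{proof}
By \eqref{addition}, $\langle\gamma_i,\gamma_j\rangle=[b_i-b_j][z-b_1][z-b_2][z-b_3]$. This gives the determinant. It also turns the linear relation among three vectors in a plane into
\[
[b_2-b_3]\gamma_1+[b_3-b_1]\gamma_2+[b_1-b_2]\gamma_3=0.
\]
The statement on permutations follows. Since $\gamma_j(b_j)=0$, the kernels are spanned by $(1,0)^T$, $(0,1)^T$ and $([b_2-b_3],[b_3-b_1])^T$. In $\gamma_1$ and $\gamma_2$ the arguments of $\varphi$ are $(z-b_3\pm(b_1-b_2))/2$. They are unchanged by $(b_1,b_2)\to(\eta-b_2,\eta-b_1)$, which proves \eqref{Grefl}.
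\end{proof}

The commutation relation between a bulk factor and a boundary factor is Q4 with one prescribed vertex.

\begin{lem}\label{lem:LG}
Let $b_1,\dots,b_4$, $w$ and $u$ be generic, and define $\tilde u$ by
\begin{gather}\label{frozen}
Q\Big(w,u,\tilde u,\wp\big(\tfrac{b_1-b_2}{2}\big);b_4,b_3\Big)=0.
\end{gather}
Then there is a constant invertible diagonal matrix $C$ such that
\begin{gather}\label{LG}
L(z;w,\tilde u;b_3)\,G(z;b_1,b_2,b_4)=L(z;w,u;b_4)\,G(z;b_1,b_2,b_3)\,C.
\end{gather}
\end{lem}

\begin{proof}
Write $w=\wp(x)$, $d=(b_1+b_2+b_3+b_4)/2$ and $\nu_j=b_j+b_4-d$, so that
\[
\nu_{1,2}=\tfrac12(b_4-b_3)\pm\tfrac12(b_1-b_2).
\]
Let $H=\Psi(z-b_4;x)G(z;b_1,b_2,b_3)$, with rows indexed by $\pm$. By \eqref{addition},
\[
H_{\pm,j}=[z-b_j]\,[z\pm x+b_j-d]\,[\pm x-\nu_j].
\]
Let $\tilde H$ be obtained by exchanging $b_3$ and $b_4$. The exchange fixes the first two brackets and sends $(\nu_1,\nu_2)$ to $(-\nu_2,-\nu_1)$. Hence
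\[
\tilde H_{\pm,j}=H_{\pm,j}\,\frac{[\pm x+\nu_1][\pm x+\nu_2]}{[x+\nu_j][x-\nu_j]}.
\]
Thus $\tilde H=\diag(\Pi(x;\nu_1,\nu_2),1)\,HC'$ for a constant diagonal matrix $C'$. By \eqref{psiprod} and \eqref{Q4}, the condition \eqref{frozen} says that $\psi(x,u;b_4)=\psi(x,\tilde u;b_3)\,\Pi(x;\nu_1,\nu_2)$. Therefore
\[
\diag\big(\psi(x,\tilde u;b_3),1\big)\tilde H=\diag\big(\psi(x,u;b_4),1\big)HC'.
\]
Multiplying on the left by $\Psi(z;x)^*$ and using \eqref{Ladj} gives \eqref{LG}.
\end{proof}

\subsection{The product and its deformations}

The dynamical variables are $w=(w_3,\dots,w_{N-3})\in(\PP)^{N-5}$. Put
\begin{gather*}
L_k(z)=L(z;w_{k-1},w_k;a_k),\qquad G_-(z)=G(z;a_1,a_2,a_3),\qquad G_+(z)=G(z;a_N,a_{N-1},a_{N-2}).
\end{gather*}
The precise form of \eqref{introprod}, together with a distinguished line at the origin, is
\begin{gather}\label{B}
B(z)=[z]^{3-\lfloor N/2\rfloor}\,G_-(z)^*L_4(z)\cdots L_{N-3}(z)\,G_+(z),\qquad K_0=G_+(0)^{-1}w_{N-3}.
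\end{gather}

\begin{prop}\label{prop:adm}
For generic $w$, the matrix \eqref{B} is admissible. If $N$ is odd, then $K_0=\ker B(0)$. If $N$ is even, then $B(0)K_0=G_-(0)^*w_3$.
\end{prop}

\begin{proof}
Write $w_k=\wp(x_k)$. Using \eqref{L} for $L_k$ and \eqref{Ladj} for $L_{k+1}$, we obtain
\begin{gather}\label{block}
\frac{L_kL_{k+1}}{[z]}\doteq\Psi(z-a_k;x_k)^*\diag(p_k,1)\,\Psi(z-a_{k+1};x_k),\qquad
p_k=\frac{\psi(x_k,w_{k+1};a_{k+1})}{\psi(x_k,w_{k-1};a_k)}.
\end{gather}
Group the factors as $L_4L_5$, $L_6L_7$, and so on. If $N$ is odd, $L_{N-3}$ is left over, and by \eqref{L} it has the same shape as \eqref{block}, with $a_0=0$ as its second point. In both cases $B$ consists of $G_-^*$, then $m$ blocks of this shape, then $G_+$. So it is entire and has the required determinant.

By \eqref{Psi}, a block with points $a,a'$ is a linear combination of two matrices
\[
\varphi(z/2-s)\,\langle\varphi(z/2-s'),\cdot\,\rangle,\qquad s+s'=\tfrac12(a+a').
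\]
A column of $G$ has the form $[z-b_j]\varphi(z/2-s)$ with $b_j+s=\frac12(b_1+b_2+b_3)$, and the rows of $G^*$ are pairings with such columns. Since
\[
\langle\varphi(z/2-s),\varphi(z/2-s')\rangle=[s'-s][z-s-s'],
\]
each entry of $B$ is a linear combination of products of $m+3$ brackets $[z-c_i]$ with $\sum c_i=\frac12\sum a_i$. Hence $B$ is admissible.

For odd $N$, the only factor that is singular at the origin is $L_{N-3}$, whose kernel there is $w_{N-3}$. For even $N$, the definition of $p_k$ and \eqref{psiprod} show that at $z=0$ the block \eqref{block} sends $w_{k+1}$ to $w_{k-1}$. This proves the two statements on $K_0$.
\end{proof}

We extend the path by two vertices whose values are functions of the current parameters,
\begin{gather}\label{ends}
w_2=\wp\Big(\frac{a_1-a_2}{2}\Big),\qquad w_{N-2}=\wp\Big(\frac{a_{N-1}-a_N}{2}\Big).
\end{gather}

\begin{defn}\label{def:gens}
The maps $s_0,\dots,s_N$ act on $(a;w)$ as follows. For $1\le k\le N-1$, the map $s_k$ exchanges $a_k$ and $a_{k+1}$, while
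\begin{gather*}
s_0\colon (a_1,a_2)\to(\eta_1-a_2,\eta_1-a_1),\qquad s_N\colon (a_{N-1},a_N)\to(\eta_2-a_N,\eta_2-a_{N-1}).
\end{gather*}
For $3\le k\le N-3$, the map $s_k$ also replaces $w_k$ by the solution $\tilde w_k$ of
\begin{gather}\label{flip}
Q(w_{k-1},w_k,\tilde w_k,w_{k+1};a_k,a_{k+1})=0.
\end{gather}
Apart from this, the maps fix $w_3,\dots,w_{N-3}$.
\end{defn}

These maps preserve the genericity of the parameters. At least one of $w_{k-1}$ and $w_{k+1}$ in \eqref{flip} is a free variable, and the three-leg form centred there shows that $w_k\to\tilde w_k$ is an invertible M\"obius transformation. By the symmetry of $Q$, each $s_k$ is a birational involution.

\begin{prop}\label{prop:action}
Under $s_1,\dots,s_{N-1}$ the matrix \eqref{B} is replaced by an equivalent one. Under $s_0$ and $s_N$ it is replaced by $E_{1,2}B$ and $F_{N-1,N}B$ respectively. Whenever $B$ is multiplied on the right by a matrix $R$, the line $K_0$ is replaced by $R(0)^{-1}K_0$, and otherwise it is fixed.
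\end{prop}

\begin{proof}
For $4\le k\le N-4$ we use \eqref{LL}. For $k=N-3$ we use Lemma~\ref{lem:LG} with $(b_1,\dots,b_4)=(a_N,\dots,a_{N-3})$. For $k=3$ we use its adjugate with $(b_1,\dots,b_4)=(a_1,\dots,a_4)$, noting that $G_-^*L_4\doteq\big(L(z;w_4,w_3;a_4)G_-\big)^*$ by \eqref{Ladj}. For $k=1,2,N-2,N-1$ we use the permutation property in Lemma~\ref{lem:G}. For $s_N$ and $s_0$, the identity \eqref{Grefl} and its adjugate have exactly the form required in Definition~\ref{def:garnier}.

If $k\le N-4$, then $B$ changes only on the left, and $G_+$ and $w_{N-3}$ are fixed. Hence $K_0$ is fixed. If $k\ge N-3$, then $B$ changes only on the right, and $G_-$ and $w_3$ are fixed. The rule for $K_0$ then follows from Proposition~\ref{prop:adm}.
\end{proof}

\section{Reparameterization}\label{sec:reparam}

We now show that the generic point of the phase space has a unique factorization \eqref{B}. For even $N$, let $\widehat{\mathcal{M}}(a)$ be the $\PP$-bundle over $\mathcal{M}(a)$ whose points are pairs of a matrix and a line, taken modulo $(B,K_0)\sim(CBC',C'^{-1}K_0)$.

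\begin{thm}\label{thm:coords}
The formula \eqref{B} defines a birational map from $(\PP)^{N-5}$ to $\mathcal{M}(a)$ if $N$ is odd, and to $\widehat{\mathcal{M}}(a)$ if $N$ is even. Its inverse is obtained by normalizing $K_{N-2},K_{N-1},K_N$ to be the kernels of $G_+$ and applying the recursion
\begin{gather}\label{inverse}
w_{N-3}=G_+(0)K_0,\qquad w_{j-1}=L_{j+1}(a_j)\cdots L_{N-3}(a_j)\,G_+(a_j)K_j,\quad j=N-3,\dots,4.
\end{gather}
\end{thm}

\begin{proof}
At $z=a_j$ with $j\ge1$, exactly one factor of \eqref{B} is singular. The images of $B$ at $a_1,a_2,a_3$ are therefore the images of $G_-^*$, which are the three distinct kernels of $G_-$. Likewise, $K_{N-2},K_{N-1},K_N$ are the three distinct kernels of $G_+$. These do not depend on $w$, and fixing them removes the action of $\mathrm{PGL}_2$. By Lemma~\ref{lem:unique} and Proposition~\ref{prop:adm}, the lines $K_0,K_4,\dots,K_{N-3}$ are then birational coordinates on the target in both cases.

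For $4\le j\le N-3$, the singular factor at $a_j$ is $L_j$, and its kernel is $w_{j-1}$. This gives \eqref{inverse}. The matrix that relates $w_{j-1}$ to $K_j$ is generically invertible and depends only on $w_j,\dots,w_{N-3}$. Hence \eqref{inverse} is a triangular system of M\"obius transformations, and it can be solved rationally in either direction.
\end{proof}

In the even case we let the Garnier system act on $K_0$ by the rule in Proposition~\ref{prop:action}. This is the deformation equation $Y\to R_r^{-1}Y$, evaluated at $z=0$ and projectivized.

\begin{thm}\label{thm:weyl}
The maps $s_0,\dots,s_N$ generate the affine Weyl group $W\big(D_N^{(1)}\big)$, and an element of this group is determined by its effect on the parameters. Under the map of Theorem~\ref{thm:coords}, the subgroup $\langle s_1,\dots,s_{N-1}\rangle$ acts by relabelling the singular points, and
\[
E_{1,2}=s_0\circ s_1,\qquad F_{N-1,N}=s_N\circ s_{N-1}.
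\]
In particular, all the maps $E_{i,j}$, $F_{i,j}$ and $T_{i,j}$ with $1\le i<j\le N$ are words in the $s_k$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:action}, a word in $s_1,\dots,s_{N-1}$ fixes the class of $(B,K_0)$. If it also fixes the order of the $a_i$, it fixes $w$ by Theorem~\ref{thm:coords}. So these maps satisfy the relations of $S_N$ and act by relabelling.

The maps $s_0,s_1,s_2$ act only on the parameters, where $s_0s_1=s_1s_0$ and $(s_0s_2)^3=1$ are immediate. For $k\ge3$, the map $s_k$ fixes $a_1$ and $a_2$, and depends on them at most through $a_1-a_2$. This difference is fixed by $s_0$, so $s_0$ commutes with $s_k$. The same argument applies to $s_N$. These are all the Coxeter relations of type $D_N^{(1)}$.

If $a_i=\eta_1/2+ht_i$, then $s_0$ sends $(t_1,t_2)$ to $(-t_2,-t_1)$, and $s_N$ sends $(t_{N-1},t_N)$ to $(1-t_N,1-t_{N-1})$. The action on the parameters is thus the standard affine reflection representation, which is faithful. The formulas for $E_{1,2}$ and $F_{N-1,N}$ follow from Proposition~\ref{prop:action}. The other $E_{i,j}$ and $F_{i,j}$ are their conjugates under relabelling.
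\end{proof}

\section{Special cases}\label{sec:special}

\subsection{The elliptic Painlev\'e equation}

We use the factorized form of the elliptic Painlev\'e equation from \cite{NTY} and \cite[Section~8.1.1]{KNY}, written additively and with $\wp$ as the coordinate on each $\PP$. Its parameters $\kappa_1,\kappa_2,v_1,\dots,v_8$ evolve by
\[
\bar\kappa_1=\kappa_1+h,\qquad \bar\kappa_2=\kappa_2-h,\qquad \bar v_i=v_i,\qquad\text{where}\quad h=\sum_{i=1}^8v_i-2\kappa_1-2\kappa_2.
\]
For unknowns $(f,g)$, put
\[
\mathcal{F}(t)=\langle\varphi(t-\kappa_1/2),f\rangle,\qquad \mathcal{G}(t)=\langle\varphi(t-\kappa_2/2),g\rangle,\qquad U(t)=\prod_{i=1}^8[t-v_i].
\]
With bars above and below denoting forward and backward steps, the equation is
\begin{subequations}\label{eP}
\begin{align}
\frac{\mathcal{G}(\kappa_1-t)\,\underline{\mathcal{G}}(\kappa_1-t)}{\mathcal{G}(t)\,\underline{\mathcal{G}}(t)}&=\frac{U(\kappa_1-t)}{U(t)}\qquad\text{when }\mathcal{F}(t)=0,\label{ePa}\\
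\frac{\mathcal{F}(\kappa_2-t)\,\overline{\mathcal{F}}(\kappa_2-t)}{\mathcal{F}(t)\,\overline{\mathcal{F}}(t)}&=\frac{U(\kappa_2-t)}{U(t)}\qquad\text{when }\mathcal{G}(t)=0.\label{ePb}
\end{align}
\end{subequations}
Put $c=\kappa_1-\kappa_2$ and $\xi_i=\kappa_1/2-v_i$, and substitute $t=\kappa_1/2+x$ in \eqref{ePa} and $t=\kappa_2/2+y$ in \eqref{ePb}. The equation becomes
\begin{subequations}\label{eP2}
\begin{align}
\psi(x,g;c)\,\psi(x,\underline g;c-h)&=\Pi(x;\xi_1,\dots,\xi_8),& f&=\wp(x),\label{eP2a}\\
\psi(y,f;c)\,\psi(y,\bar f;c+h)&=\Pi\big(y;\tfrac c2-\xi_1,\dots,\tfrac c2-\xi_8\big),& g&=\wp(y),\label{eP2b}
\end{align}
\end{subequations}
where $h=2c-\sum\xi_i$, $\bar c=c+2h$ and $\bar\xi_i=\xi_i+h/2$.

Now let $N=7$, so that the variables are $w_3$ and $w_4$. With $d=(b_1+b_2+b_3+b_4)/2$, write
\[
\Xi(b_1,b_2,b_3,b_4;\eta)=(b_1+b_4-d,\ b_2+b_4-d,\ b_3+b_4-d,\ d-\eta),
\]
and set
\begin{gather}\label{params}
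\begin{gathered}
(\xi_1,\dots,\xi_4)=\Xi(a_1,a_2,a_3,a_4;\eta_1),\qquad (\xi_5,\dots,\xi_8)=\Xi(0,a_7,a_6,a_5;\eta_2),\\
c=a_4+a_5-\eta_1.
\end{gathered}
\end{gather}
The entries of $\Xi$ sum to $2b_4-\eta$, so $2c-\sum\xi_i=\eta_2-\eta_1$ and the two meanings of $h$ agree.

\begin{thm}\label{thm:eP}
Let $f=w_4=\wp(x)$, and define $g$ by
\begin{gather}\label{gdef}
\psi(x,g;c)\,\psi(x,w_3;a_4)=\Pi(x;\xi_1,\xi_2,\xi_3,\xi_4,\xi_6,\xi_7).
\end{gather}
Then $(w_3,w_4)\to(f,g)$ is birational, and in these variables $T_{4,5}$ is the elliptic Painlev\'e equation \eqref{eP2}. The linear map \eqref{params} from $(a_1,\dots,a_7,\eta_1,\eta_2)$ to $(\xi_1,\dots,\xi_8,c)$ is invertible, so no parameter is specialized.
\end{thm}

\begin{proof}
By \eqref{ends} and \eqref{psiprod}, $\psi(x,w_5;a_5)=\Pi(x;\xi_6,\xi_7)$. We follow the quantity
\[
p=\frac{\psi(x,w_5;a_5)}{\psi(x,w_3;a_4)}
\]
under the three involutions $s_4$, $E=E_{3,4}$ and $F=F_{5,6}$. The three-leg form centred at $w_4$ shows that $s_4$ replaces $w_4$ by the solution $\tilde w_4$ of
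\begin{gather}\label{ps4}
\psi(x,\tilde w_4;a_5-a_4)=p.
\end{gather}

Write $a_i'=\eta_1-a_i$. By Theorem~\ref{thm:weyl}, $E$ is the composite
\begin{gather*}
(a_1,a_2,a_3,a_4)\to(a_3,a_1,a_2,a_4)\xrightarrow{s_3}(a_3,a_1,a_4,a_2)\\
\to(a_3',a_1,a_4',a_2)\xrightarrow{s_3}(a_3',a_1,a_2,a_4')\to(a_1,a_2,a_3',a_4'),
\end{gather*}
where the unlabelled arrows lie in $\langle s_0,s_1,s_2\rangle$ and fix $p$. When the first four parameters are $(b_1,b_2,b_3,b_4)$, the map $s_3$ multiplies $p$ by $\Pi(x;\nu_1,\nu_2)$, with $\nu_{1,2}$ as in the proof of Lemma~\ref{lem:LG}. These numbers are $\xi_3,\xi_1$ for the first $s_3$ and $\xi_2,\xi_4$ for the second.

The map $F$ lies in $\langle s_5,s_6,s_7\rangle$ and changes only the parameters. It turns the numerator of $p$ into
\[
\psi\Big(x,\wp\big(\tfrac{\eta_2-a_6-a_7}{2}\big);\eta_2-a_5\Big)=\Pi(x;-\xi_5,-\xi_8).
\]
Thus $E$ and $F$ fix $w_4$, and
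\begin{gather}\label{pEF}
E\colon p\to p\,\Pi(x;\xi_1,\dots,\xi_4),\qquad F\colon p\to p/\Pi(x;\xi_5,\dots,\xi_8).
\end{gather}

The following composite has the same effect on the parameters as $T_{4,5}$, so it equals $T_{4,5}$:
\begin{align*}
(a_3,a_4,a_5,a_6)&\xrightarrow{E}(a_3',a_4',a_5,a_6)\xrightarrow{s_4}(a_3',a_5,a_4',a_6)\xrightarrow{F\circ E}(a_3,a_5',a_4+h,\eta_2-a_6)\\
&\xrightarrow{s_4}(a_3,a_4+h,a_5',\eta_2-a_6)\xrightarrow{F}(a_3,a_4+h,a_5+h,a_6).
\end{align*}
By \eqref{ps4} and \eqref{pEF}, the value of $w_4$ after the second arrow is the solution $g$ of
\[
\psi(x,g;c)=p\,\Pi(x;\xi_1,\dots,\xi_4),
\]
which is \eqref{gdef}. So $g$ is a rational function of $(w_3,w_4)$, and for fixed $w_4$ it is an invertible M\"obius function of $w_3$. The change of variables is therefore birational.

The previous value $\underline g$ is the value of $w_4$ reached from the initial state by applying $F$ and then $s_4$. Hence $\psi(x,\underline g;h-c)=p/\Pi(x;\xi_5,\dots,\xi_8)$. Eliminating $p$ gives \eqref{eP2a}.

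After the second arrow we have $w_4=g=\wp(y)$, and \eqref{ps4} shows that the new value of $p$ is $\psi(y,f;-c)$. After the third arrow it is $\psi(y,\bar f;c+h)$, for the same reason. The parameters to be used in \eqref{pEF} for the third arrow are
\begin{align*}
\Xi(a_1,a_2,a_3',a_5;\eta_1)&=\big(\tfrac c2-\xi_2,\ \tfrac c2-\xi_1,\ \tfrac c2-\xi_4,\ \tfrac c2-\xi_3\big),\\
\Xi(0,a_7,a_6,a_4';\eta_2)&=\big(\xi_5-\tfrac c2,\ \xi_6-\tfrac c2,\ \xi_7-\tfrac c2,\ \xi_8-\tfrac c2\big).
\end{align*}
Taking the ratio of the two values of $p$ gives \eqref{eP2b}. By \eqref{params}, $T_{4,5}$ adds $2h$ to $c$ and $h/2$ to each $\xi_i$, as required.

Finally, $\xi_5,\xi_6,\xi_7$ determine $a_5,a_6,a_7$, and then $\xi_8$ determines $\eta_2$. The relation $h=2c-\sum\xi_i$ gives $\eta_1$, and then $\xi_1,\dots,\xi_4$ give $a_1,\dots,a_4$.
\end{proof}

\subsection{The multiplicative and additive cases}

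The functions $\sigma$ and $\wp$ depend analytically on the invariants $g_2,g_3$, including where $g_2^3=27g_3^2$. There $\sigma(z)$ is either a sine multiplied by a Gaussian, or $z$. The Gaussian cancels from \eqref{Q4} and \eqref{eP2}. After an affine change of the vertex values, \eqref{Q4} becomes the three-leg form of Q3 with $\delta\ne0$, or of Q2 \cite{ABS}. Equation \eqref{eP} becomes $q$-$\mathrm{P}\big(A_0^{(1)}\big)$ or $d$-$\mathrm{P}\big(A_0^{(1)}\big)$, the multiplicative and additive equations with $E_8^{(1)}$ symmetry \cite{KNY}.

\begin{cor}\label{cor:degenerate}
With Q3 or Q2 in place of Q4, the maps of Definition~\ref{def:gens} generate $W\big(D_N^{(1)}\big)$. For $N=7$, the translation $T_{4,5}$ is $q$-$\mathrm{P}\big(A_0^{(1)}\big)$ or $d$-$\mathrm{P}\big(A_0^{(1)}\big)$ respectively, in the variables of Theorem~\ref{thm:eP}.
\end{cor}

\begin{proof}
The argument after Definition~\ref{def:gens} shows that the $s_k$ remain birational. At a generic point, each word in them therefore depends continuously on $(g_2,g_3)$, and the Coxeter relations pass to the limit. The proof of Theorem~\ref{thm:eP} uses only these relations, \eqref{psiprod} and the three-leg form.
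\end{proof}

\section{Reductions of partial difference equations}\label{sec:reductions}

In this section $a_1,\dots,a_N$ denote fixed initial values of the parameters. Let $\iota_1$ and $\iota_2$ be the reflections by which $E_{i,j}$ and $F_{i,j}$ act on a singular point. Define a sequence $\beta_n$ by
\begin{gather}\label{beta}
\beta_{-2}=a_1,\qquad\beta_{-1}=a_2,\qquad
\beta_{n+2}=\begin{cases}\iota_1(\beta_n),&n\equiv2,3\pmod 4,\\ \iota_2(\beta_n),&n\equiv0,1\pmod 4.\end{cases}
\end{gather}
We consider the non-autonomous lattice equation
\begin{gather}\label{lattice}
Q(w_{l-1,n},w_{l,n},w_{l-1,n+1},w_{l,n+1};a_l,\beta_n)=0.
\end{gather}

\subsection{The elliptic Garnier system}

Here $\iota_j(a)=\eta_j-a$, so that
\[
(\beta_{4t-2},\beta_{4t-1},\beta_{4t},\beta_{4t+1})=(a_1+th,\ a_2+th,\ \eta_1-a_1-th,\ \eta_1-a_2-th).
\]
Let $e(n)\in\{0,1,2\}$ be the distance from $n$ to $4\mathbb{Z}$, and call $l-e(n)$ the \emph{position} of the vertex $(l,n)$. Let $\Sigma_N\subset\mathbb{Z}^2$ be the strip of vertices with positions $2,\dots,N-2$ (Figure~\ref{fig:strip}). We impose \eqref{lattice} on every unit square with all four vertices in $\Sigma_N$, together with the Dirichlet conditions
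\begin{gather}\label{dirichlet}
w_{2+e(n),\,n}=\wp(\lambda_n/2),\qquad w_{N-2+e(n),\,n}=\wp(\rho_n/2),
\end{gather}
where
\[
\begin{array}{c|cccc}
n\bmod 4&0&1&2&3\\ \hline
\lambda_n&a_1-a_2&\beta_n-a_3&a_3-a_4&\beta_{n-1}-a_3\\
\rho_n&a_{N-1}-a_N&\beta_{n-1}-a_N&a_1-a_2&\beta_n-a_N
\end{array}
\]
Each row $n$ contains $N-5$ unknowns.

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=.7]
\foreach \n/\low in {0/3,1/4,2/4,3/3,4/3,5/4,6/4,7/3}{
 \foreach \s in {0,1}{\filldraw[fill=black!10] (\n,\low+\s) rectangle (\n+1,\low+\s+1);}}
\foreach \n/\off in {0/0,1/1,2/2,3/1,4/0,5/1,6/2,7/1,8/0}{
 \foreach \s in {2,5}{\filldraw[fill=white] (\n,\s+\off) circle (.11);}
 \foreach \s in {3,4}{\fill (\n,\s+\off) circle (.11);}}
\draw[->] (-1,1.4)--(0.2,1.4) node[right]{$n$};
\draw[->] (-1,1.4)--(-1,2.6) node[above]{$l$};
\end{tikzpicture}
\caption{The strip $\Sigma_7$ for $0\le n\le8$. The white values are prescribed, the black values are unknown, and Q4 holds on the shaded squares.}\label{fig:strip}
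\end{figure}

\begin{thm}\label{thm:strip}
Generic values of the unknowns in one row determine a unique solution of the Dirichlet problem \eqref{lattice}, \eqref{dirichlet} for Q4 on $\Sigma_N$. Identify row $0$ with the variables in \eqref{B} by $w_k=w_{k,0}$.
\begin{enumerate}
\item If $N=2m+5$, the shift $n\to n+4$ is birationally conjugate, through \eqref{B}, to the evolution $T_{1,2}$ of the $2m$-dimensional elliptic Garnier system. Every evolution $T_{i,j}$ of every elliptic Garnier system with generic parameters arises in this way.
\item If $N=2m+6$, the shift is birationally conjugate to $T_{1,2}$ acting on $\widehat{\mathcal{M}}(a)$.
\end{enumerate}
\end{thm}

\begin{proof}
To row $n$ we attach the variables $w_k=w_{k+e(n),n}$ and the ordered list of parameters in the following table. The last column gives a word, whose letters are to be applied from left to right.
\begin{gather}\label{table}
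\begin{array}{c|l|l}
n\bmod4&\text{parameters}&\text{word}\\ \hline
0&(\beta_{n-2},\beta_{n-1},a_3,\dots,a_N)&s_0;\ s_2,s_3,\dots,s_{N-1}\\
1&(\beta_n,a_3,\dots,a_N,\beta_{n-1})&s_1,s_2,\dots,s_{N-2}\\
2&(a_3,\dots,a_N,\beta_{n-1},\beta_{n-2})&s_N;\ s_{N-2},s_{N-3},\dots,s_1\\
3&(\beta_{n-1},a_3,\dots,a_N,\beta_n)&s_{N-1},s_{N-2},\dots,s_2
\end{array}
\end{gather}
The conditions \eqref{dirichlet} are exactly \eqref{ends} for these lists. By \eqref{beta}, the letter $s_0$ turns $(\beta_{n-2},\beta_{n-1})$ into $(\beta_{n+1},\beta_n)$, and $s_N$ turns $(\beta_{n-1},\beta_{n-2})$ into $(\beta_n,\beta_{n+1})$. Neither changes the variables. The remaining letters carry $\beta_n$ past $a_3,\dots,a_N$, to the right if $n\equiv0,1$ and to the left if $n\equiv2,3$. Each word thus produces the list of the next row.

We claim that it also produces the variables of the next row. Let $s_k$ be the letter that exchanges $\beta_n$ with $a_l$. Then $k=l-1-e(n)$ if $n\equiv0,1$, and $k=l-e(n)$ if $n\equiv2,3$. In either case the square in \eqref{lattice} has two opposite corners at position $k$, one in each row, and its other corners have positions $k-1$ and $k+1$. So it lies in $\Sigma_N$ exactly when $3\le k\le N-3$, which is exactly when $s_k$ changes a variable.

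When $\beta_n$ moves to the right, the corner at position $k-1$ is in row $n+1$ and the corner at position $k+1$ is in row $n$. Correspondingly, when $s_k$ is applied, $w_{k-1}$ has reached its final value and $w_{k+1}$ still has its initial one. This includes the values \eqref{ends}: the first two parameters are final when $s_3$ is applied, and the last two are still untouched when $s_{N-3}$ is applied. When $\beta_n$ moves to the left, the roles of $k-1$ and $k+1$ are reversed. By the symmetry of $Q$, equation \eqref{flip} for $s_k$ is therefore \eqref{lattice} on this square, which proves the claim.

It follows that the equations between two consecutive rows define the birational map given by the corresponding word. This proves existence and uniqueness for generic data.

Let $\pi\in S_N$ be the permutation that moves the first two parameters to the last two places and preserves the order within each group. Then $\pi^{-1}\circ s_{N-1}\circ\pi=s_1$, and by Theorem~\ref{thm:weyl} the four words compose to
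\begin{gather}\label{T12}
\pi^{-1}\circ s_N\circ\pi\circ s_0=\big(\pi^{-1}\circ s_N\circ s_{N-1}\circ\pi\big)\circ(s_1\circ s_0)=F_{1,2}\circ E_{1,2}=T_{1,2}.
\end{gather}
The two conjugacies now follow from Theorem~\ref{thm:coords}. Given any $T_{i,j}$, we label the two moving points $a_1,a_2$ and translate $z$ so that one of the other singular points is $0$. This puts it in the first case.
\end{proof}

\begin{cor}
The Dirichlet problem for Q4 on $\Sigma_7$ is birationally equivalent to the elliptic Painlev\'e equation with generic parameters. The same problem for Q3 and Q2 gives $q$-$\mathrm{P}\big(A_0^{(1)}\big)$ and $d$-$\mathrm{P}\big(A_0^{(1)}\big)$.
\end{cor}

\begin{proof}
The identification of the shift with the element \eqref{T12} holds equally for Q3 and Q2. This element is conjugate to $T_{4,5}$ under $S_7$, so Theorem~\ref{thm:eP} and Corollary~\ref{cor:degenerate} apply.
\end{proof}

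\subsection{The symmetric $h$- and $q$-difference Garnier systems}

We recall these systems from \cite[Sections~3.2 and~3.4]{OR1}; here any $N\ge4$ is allowed. One has $B=L(u_1,a_1)\cdots L(u_N,a_N)$, where
\[
L(u,a)=\begin{pmatrix}u&1\\ z-a+u^2&u\end{pmatrix}\qquad\text{or}\qquad L(u,a)=\begin{pmatrix}1&u\\ z/(au)&1\end{pmatrix},
\]
and $\sum u_k=0$ in the first case. The commutation relation is $L(u,a)L(v,b)=L(\tilde u,b)L(\tilde v,a)$, where
\begin{gather}\label{YB}
(\tilde u,\tilde v)=\Big(u-\frac{a-b}{u+v},\ v+\frac{a-b}{u+v}\Big)\qquad\text{or}\qquad(\tilde u,\tilde v)=\frac{u+v}{au+bv}\,(au,\ bv).
\end{gather}
Applied to adjacent factors, it defines generators $s_1,\dots,s_{N-1}$ of an action of $S_N$. The reflections are $\iota_1(a)=-a$, $\iota_2(a)=-h-a$ in the first case, and $\iota_1(a)=1/a$, $\iota_2(a)=1/(qa)$ in the second. The map $E_{1,2}$ of \cite{OR1} transforms $(u_1,u_2)$ by \eqref{YB} and applies $\iota_1$ to $a_1$ and $a_2$. The map $F_{N-1,N}$ does the same to the last two factors, using $\iota_2$. The other $E_{i,j}$ and $F_{i,j}$ are their conjugates under $S_N$, and $T_{i,j}=F_{i,j}\circ E_{i,j}$.

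Put $u_k=w_k-w_{k-1}$. Since \eqref{YB} preserves $u+v$, the map $s_k$ changes only $w_k$. It does so by \eqref{flip}, where $Q=0$ now denotes
\begin{gather}\label{KdV}
(w-w_{12})(w_1-w_2)=b-a\qquad\text{or}\qquad a(w-w_1)(w_2-w_{12})=b(w-w_2)(w_1-w_{12}).
\end{gather}
These are the lattice potential and Schwarzian KdV equations, and both have the symmetries of the labelled square.

\begin{thm}\label{thm:rational}
Impose \eqref{lattice}, with $Q$ given by \eqref{KdV}, on the strip $2\le l\le N$, with boundary conditions
\begin{gather}\label{mixed}
w_{2,4t+2}=c_0,\qquad w_{2,4t+1}=w_{2,4t-1},\qquad w_{N,4t}=c_1,\qquad w_{N,4t+3}=w_{N,4t+1}\qquad(t\in\mathbb{Z}).
\end{gather}
Here $c_0$ and $c_1$ are constants, which are equal in the $h$-difference case. Let $u_1,\dots,u_N$ be the successive differences along the path $w_{2,-2},w_{2,-1},w_{2,0},w_{3,0},\dots,w_{N,0}$. Generic values on this path determine a unique solution, and the shift $n\to n+4$ is the evolution $T_{1,2}$ of the symmetric $h$- or $q$-difference Garnier system respectively.
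\end{thm}

\begin{proof}
Let $s_0$ and $s_N$ fix all the $u_k$ and act on the parameters by $(a_1,a_2)\to(\iota_1a_2,\iota_1a_1)$ and $(a_{N-1},a_N)\to(\iota_2a_N,\iota_2a_{N-1})$. Since $E_{1,2}$ and $s_1$ have the same effect on the $u_k$, we have $E_{1,2}=s_0\circ s_1$. Likewise $F_{N-1,N}=s_N\circ s_{N-1}$. The map \eqref{YB} depends on the parameters only through $a-b$ or $a/b$, so $s_0$ commutes with $s_1$. Hence \eqref{T12} holds, and the four words in \eqref{table} compose to $T_{1,2}$.

As in the proof of Theorem~\ref{thm:strip}, let $w_{l,n}$ be the value of $w_{l-e(n)}$ after $n$ words, now for all $2\le l\le N$. The $N-2$ transpositions in each word correspond to the $N-2$ squares between two rows. No letter changes $w_0=c_0$ or $w_N=c_1$, which gives the first and third conditions in \eqref{mixed}. The words for $n\equiv3,0$ do not contain $s_1$, so they fix $w_1$; this is the second condition. The words for $n\equiv1,2$ do not contain $s_{N-1}$, which gives the fourth. Conversely, \eqref{mixed} supplies one end value of each new row, and the squares then determine the rest of that row in the order given by \eqref{table}.
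\end{proof}

\section{Discussion}

The non-symmetric systems of \cite{OR1} move a factor cyclically from one end of the product to the other, which leads to periodic or twisted reductions. In a symmetric system a pair of singular points travels to one end, is reflected, and travels back, so the natural domain is a strip. We have not shown that the symmetric systems are also periodic reductions. For Q4 the strip has a particular advantage. The periodic reductions in \cite{OR1} use the invariance of the lattice equation under a common shift or scaling of its two parameters. Equation \eqref{Q4} has no such invariance for a generic shift, and the reflections $s_0$ and $s_N$ do not require it.

All our statements are birational and assume generic parameters. It would be useful to know how the elliptic hypergeometric solutions, which occur at special parameters, appear on $\Sigma_N$, and whether they are related to the closed-form solutions of \cite{AJ}. For $m=1$ the lattice accounts for a group $W\big(D_8^{(1)}\big)$ of symmetries, by Theorem~\ref{thm:weyl} with $N=8$. We do not know a description in terms of Q4 of the remaining elements of $W\big(E_8^{(1)}\big)$.

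\begin{thebibliography}{99}\small

\bibitem{Adler} Adler V.E., B\"acklund transformation for the Krichever--Novikov equation, \emph{Int. Math. Res. Not.} (1998), 1--4.

\bibitem{ABS} Adler V.E., Bobenko A.I., Suris Yu.B., Classification of integrable equations on quad-graphs. The consistency approach, \emph{Comm. Math. Phys.} \textbf{233} (2003), 513--543.

\bibitem{AS} Adler V.E., Suris Yu.B., Q4: integrable master equation related to an elliptic curve, \emph{Int. Math. Res. Not.} (2004), 2523--2553, arXiv:nlin/0309030.

\bibitem{AHJN} Atkinson J., Howes P., Joshi N., Nakazono N., Geometry of an elliptic-difference equation related to Q4, arXiv:1506.04457.

\bibitem{AJ} Atkinson J., Joshi N., Singular-boundary reductions of type-Q ABS equations, arXiv:1108.4502.

\bibitem{AY} Atkinson J., Yamada Y., Quadrirational Yang--Baxter maps and the elliptic Cremona system, arXiv:1804.01794.

\bibitem{Baxter} Baxter R.J., Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain.~II, \emph{Ann. Physics} \textbf{76} (1973), 25--47.

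\bibitem{CCZ} Caudrelier V., Cramp\'e N., Zhang Q.C., Integrable boundary for quad-graph systems: three-dimensional boundary consistency, \emph{SIGMA} \textbf{10} (2014), 014.

\bibitem{CVZ} Caudrelier V., van der Kamp P.H., Zhang C., Integrable boundary conditions for quad equations, open boundary reductions and integrable mappings, arXiv:2009.00412.

\bibitem{JN} Joshi N., Nakazono N., Elliptic Painlev\'e equations from next-nearest-neighbor translations on the $E_8^{(1)}$ lattice, arXiv:1703.03498.

\bibitem{KNY} Kajiwara K., Noumi M., Yamada Y., Geometric aspects of Painlev\'e equations, \emph{J. Phys. A} \textbf{50} (2017), 073001, arXiv:1509.08186.

\bibitem{KZ} Krichever I., Zabrodin A., Spin generalization of the Ruijsenaars--Schneider model, the non-abelian 2D Toda chain, and representations of the Sklyanin algebra, \emph{Russian Math. Surveys} \textbf{50} (1995), 1101--1150.

\bibitem{MZ} Mostovskii A., Zotov A., Classical elliptic $\mathrm{BC}_1$ Ruijsenaars--van Diejen model: relation to Zhukovsky--Volterra gyrostat and 1-site classical XYZ model with boundaries, arXiv:2601.06826.

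\bibitem{Nijhoff} Nijhoff F.W., Lax pair for the Adler (lattice Krichever--Novikov) system, \emph{Phys. Lett. A} \textbf{297} (2002), 49--58.

\bibitem{ND} Nijhoff F.W., Delice N., On elliptic Lax pairs and isomonodromic deformation systems for elliptic lattice equations, arXiv:1605.00829.

\bibitem{NTY} Noumi M., Tsujimoto S., Yamada Y., Pad\'e interpolation for elliptic Painlev\'e equation, in \emph{Symmetries, Integrable Systems and Representations}, Springer, 2013, 463--482.

\bibitem{Odesskii} Odesskii A., Set-theoretical solutions to the Yang--Baxter relation from factorization of matrix polynomials and $\theta$-functions, \emph{Mosc. Math. J.} \textbf{3} (2003), 97--103.

\bibitem{OR1} Ormerod C.M., Rains E.M., Commutation relations and discrete Garnier systems, \emph{SIGMA} \textbf{12} (2016), 110, arXiv:1601.06179.

\bibitem{OR2} Ormerod C.M., Rains E.M., An elliptic Garnier system, \emph{Comm. Math. Phys.} \textbf{355} (2017), 741--766, arXiv:1607.07831.

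\bibitem{RCG} Ramani A., Carstea A.S., Grammaticos B., On the non-autonomous form of the Q4 mapping and its relation to elliptic Painlev\'e equations, \emph{J. Phys. A} \textbf{42} (2009), 322003.

\bibitem{Sakai} Sakai H., Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations, \emph{Comm. Math. Phys.} \textbf{220} (2001), 165--229.

\bibitem{SakaiG} Sakai H., A $q$-analog of the Garnier system, \emph{Funkcial. Ekvac.} \textbf{48} (2005), 273--297.

\bibitem{SZ} Sun P., Zhang C., Classification of integrable boundary equations for integrable quad-graph systems, arXiv:2111.14073.

\bibitem{Yamada} Yamada Y., An elliptic Garnier system from interpolation, \emph{SIGMA} \textbf{13} (2017), 069, arXiv:1706.05155.

\bibitem{Zotov} Zotov A., Integrable open elliptic Toda chain with boundaries, arXiv:2602.13903.

\end{thebibliography}
\end{document}
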